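\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\HS}{{\mathrm{HS}}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}

\begin{document}

\title[Products of random and deterministic matrices]{Products of random and deterministic matrices: the spectral norm without moment assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

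\begin{abstract}
Let $B$ be a fixed matrix and let $A$ be a random matrix with i.i.d. mean zero entries. We determine $\E\|BA\|$ up to an absolute constant factor, for every $B$ and every distribution of the entries. For $B$ equal to the identity this is Y.~Seginer's theorem. We also show that R.~Vershynin's bound $\E\|BA\| \le C(\sqrt m + \sqrt n)$, proved under a $(4+\e)$-th moment assumption, holds as soon as the entries are independent and centered with tails $O(t^{-4})$. This condition is necessary. The bound holds in a dimension-free form, and with deterministic factors on both sides of $A$. If the variances equal one and the tails are $o(t^{-4})$, the expected norm is asymptotically the same as for Gaussian entries, so that $C = 1+o(1)$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the spectral norm of matrices $W = BA$, where $B$ is a non-random $m \times N$ matrix and $A$ is an $N \times n$ random matrix with independent mean zero entries. The columns of $W$ are linear images of vectors with independent coordinates, which is a basic model for correlated data. We ask what determines the size of $\|W\|$ when the entries of $A$ may be very sparse or very heavy-tailed, and exactly when $\|W\|$ behaves as it does for Gaussian entries.

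\subsection{Known estimates}

The case where $B$ is the identity is well understood. For i.i.d. entries of unit variance and proportional dimensions, $\|A\|/(\sqrt N + \sqrt n) \to 1$ almost surely if the fourth moment is finite \cite{YBK}, and in probability if the tails are $o(t^{-4})$ \cite{Si}. R.~Latala \cite{La} proved that $\E\|A\| \le C(\sqrt N + \sqrt n)$ for independent entries with fourth moments at most $1$. For i.i.d. entries, Y.~Seginer \cite{Se} needed no moment assumption: $\E\|A\|$ is always comparable to the expected largest Euclidean norm of a row or a column.

For general $B$, R.~Vershynin \cite{V} showed that
\begin{equation} \label{vershynin}
  \E\|BA\| \le C(\e)(\sqrt m + \sqrt n)
\end{equation}
if $\|B\| \le 1$ and the entries have $(4+\e)$-th moments at most $1$. He also stated the dimension-free bound $C(\e)(\|B\|\sqrt n + \|B\|_\HS)$.

Later work approaches such products from three directions. The first treats matrices with i.i.d. columns. K.~Tikhomirov \cite{T18} obtained bounds assuming that the $L_p$ and $L_2$ norms of the marginals are equivalent for some $p>2$. From his theorem one can deduce \eqref{vershynin} for i.i.d. entries with a finite fourth moment. It depends on the dimension $m$, and its dimension-free versions \cite{AZ, JMSW} assume $p > 4$.

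The second direction is comparison with Gaussian matrices. The general results of T.~Brailovskaya and R.~van Handel \cite{BvH} and J.~Tropp \cite{Tr} are effective when each independent summand is smaller than the norm by a logarithmic factor. At the fourth moment threshold, a single summand may be as large as the norm. The precise limit theorems \cite{BS, Ya} do reach this threshold, for proportional dimensions and under conditions on the deterministic factors.

The third direction concerns sparse $A$ and comes from subspace embeddings, see \cite{Tr, T26, He}. It focuses on matrices with bounded entries and at least logarithmically many nonzero entries in a typical row.

\subsection{The main results}

Our first theorem extends Y.~Seginer's two-sided estimate to an arbitrary factor $B$. Throughout, $C$ and $c$ are positive absolute constants.

\begin{theorem} \label{main}
  Let $A$ be an $N \times n$ random matrix whose entries are independent, have mean zero, and are identically distributed within each row. Let $\Delta$ be the $N \times N$ diagonal matrix formed by the Euclidean norms of the rows of $A$. Let $B$ be any non-random $m \times N$ matrix, and let $X_1,\ldots,X_n$ be the columns of $BA$. Then
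  $$
  c\, \E\|BA\| \le \E\|B\Delta\| + \E\max_{j} \|X_j\|_2 \le C\, \E\|BA\|.
  $$
\end{theorem}

The second theorem gives the exact range of validity of \eqref{vershynin}. It does not require identical distributions, and it allows a second deterministic factor. Put
$$
\gamma(B,D) = \|B\|\,\|D\|_\HS + \|B\|_\HS\,\|D\|.
$$

\begin{theorem} \label{weak}
  Let $A = (a_{ij})$ have independent mean zero entries such that $\P(|a_{ij}| > t) \le (K/t)^4$ for all $i,j$ and $t>0$. Then, for all non-random matrices $B$, $D$ of compatible sizes,
  $$
  \E\|BAD\| \le CK\, \gamma(B,D).
  $$
  In particular, $\E\|BA\| \le CK(\|B\|\sqrt n + \|B\|_\HS)$.
\end{theorem}

For a matrix $G$ with independent standard normal entries, the Chevet--Gordon inequality \cite{Go} gives $c\gamma(B,D) \le \E\|BGD\| \le \gamma(B,D)$. A slightly stronger tail condition yields the Gaussian value itself.

\begin{theorem} \label{sharp}
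  Let $\e>0$ and let $\omega(t) \to 0$ as $t \to \infty$. There is $r_0 = r_0(\e,\omega)$ with the following property. Let $A$ have independent entries with mean zero and variance one, such that $t^4\, \P(|a_{ij}| > t) \le \omega(t)$ for all $i,j$ and $t > 0$. If $\gamma(B,D) \ge r_0\|B\|\,\|D\|$, then
  $$
  \big| \E\|BAD\| - \E\|BGD\| \big| \le \e\, \gamma(B,D).
  $$
  In particular, $\E\|BA\| \le (1+\e)(\sqrt m + \sqrt n)$ if $\|B\| \le 1$ and $n \ge r_0^2$.
\end{theorem}

\begin{remarks}
  {\bf 1.} The tail conditions $O(t^{-4})$ and $o(t^{-4})$ are necessary, already for square i.i.d. matrices with identity factors. Theorem~\ref{main} fails for arbitrary independent entries. Its natural analogue for two deterministic factors fails as well, unless the constant may depend on the distribution. See Section~\ref{s: sharpness}.

  {\bf 2.} If $\E|a_{ij}|^p \le 1$ for some $p \in [2,4]$ and $\|B\| \le 1$, the proof of Theorem~\ref{weak} gives
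  \begin{equation} \label{low moments}
    \E\|BA\| \le C\big(\sqrt m + \sqrt n + (mn)^{1/p}\big).
  \end{equation}
  The last term is attained when $B$ is the identity and the entries equal $\pm(mn)^{1/p}$ with probability $1/(mn)$ and zero otherwise.
\end{remarks}

\subsection{Sample covariance matrices}

The second factor in Theorem~\ref{weak} makes decoupling available, and this leads to a deviation bound for sample covariance matrices.

\begin{corollary} \label{covariance}
  Let $A$ be an $N \times n$ matrix with independent entries of mean zero, variance one and fourth moment at most $K^4$. Let $W = BA$, $\Sigma = BB^* \ne 0$ and $r = \tr\Sigma/\|\Sigma\|$. Then
  $$
  \E\Big\| \frac1n WW^* - \Sigma \Big\| \le CK^2\, \|\Sigma\| \Big( \sqrt{\frac rn} + \frac rn \Big).
  $$
\end{corollary}

This is the optimal rate found for Gaussian vectors by V.~Koltchinskii and K.~Lounici \cite{KL}. The results of \cite{T18, AZ, JMSW} do not require independent coordinates, but they need more than four moments to reach this rate.

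\subsection{Outline of the argument}

We view $BAD$ as a sum of independent matrices of rank one, one for each entry of $A$. Section~\ref{s: short} shows that, apart from terms that depend only on the covariance, the norm of such a sum is controlled by its partial sums of logarithmic length. We write the norm approximately as $\ip{f}{Wg}$, where the random test matrices $f,g$ are bounded pointwise and depend only weakly on each summand. We then split multiplication by $W$ into three parts, which raise, lower and preserve the degree in the Hoeffding decomposition. Splittings of this kind are used to bound trace moments in \cite{BKNPW, He}.

The first two parts are controlled by the covariance. The third involves short partial sums, averaged against a measure built from $f$. This measure could in principle sit on very unlikely values of the entries. The pointwise bound on $f$ prevents this: it makes the measure \emph{spread}, and C.~Li's recent theorem on spread measures \cite{Li} then compares it with the true distribution.

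In Section~\ref{s: rank one} we show that, with high probability, the large terms of every short sum split into five classes, each nearly orthogonal on the left or on the right. A related coloring appears in \cite{T18}. The outcome is Theorem~\ref{rank one}, a noncommutative Khintchine inequality without a logarithmic factor. The main results are deduced from it in Section~\ref{s: completion}.

\section{Preliminaries}

\subsection{Notation}

All matrices are real, and $\ip{U}{V} = \tr U^*V$. A \emph{matrix series} is a finite sum
$$
W = \sum_{\al \in I} Z_\al, \qquad Z_\al = \xi_\al M_\al,
$$
where the $\xi_\al$ are independent mean zero random variables and the $M_\al$ are non-random matrices. Its square functions and their total mean are
$$
R_1 = \Big\| \sum_\al Z_\al Z_\al^* \Big\|^{1/2}, \quad
R_2 = \Big\| \sum_\al Z_\al^* Z_\al \Big\|^{1/2}, \quad
\rho = \E R_1 + \E R_2.
$$
When the variances are finite, we put
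\begin{gather*}
\sigma^2 = \max\big( \|\E WW^*\|, \|\E W^*W\| \big), \\
v^2 = \sup_{\|U\|_\HS \le 1} \E\ip{W}{U}^2, \qquad h^2 = \E\|W\|_\HS^2.
\end{gather*}
The partial sums $W_S = \sum_{\al \in S} Z_\al$ are measured by
$$
\Lambda_k = \Big( \E\max_{|S| \le k} \|W_S\|^2 \Big)^{1/2}.
$$
Note that $\Lambda_{jk} \le j\Lambda_k$ for positive integers $j,k$.

\subsection{Symmetrization and truncation}

Multiplying the $\xi_\al$ by independent random signs $\e_\al$ changes the expectation of any norm of $W$ by a factor of at most $2$ \cite[Lemma 6.3]{LT}. It does not change $\rho,\sigma,v,h$. For vectors $u_\al$ in a Euclidean space,
\begin{equation} \label{khintchine}
  \E\Big\| \sum_\al \e_\al u_\al \Big\|_2 \ge c\Big( \sum_\al \|u_\al\|_2^2 \Big)^{1/2}
\end{equation}
by \cite[Theorem 4.7]{LT}. We apply this conditionally to $u_\al = Z_\al^* x$, where the unit vector $x$ maximizes the right hand side, and do the same for $W^*$. This gives
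\begin{equation} \label{lower}
  \rho \le C\, \E\|W\|.
\end{equation}
We will also use the Hoffmann-J{\o}rgensen inequality \cite[Theorem 6.20]{LT}:
\begin{equation} \label{HJ}
  (\E\|W\|^2)^{1/2} \le C_0\, (\E\|W\| + \Lambda_1).
\end{equation}

\begin{lemma}[Truncation] \label{truncation}
  Let the $\xi_\al$ be symmetric, let $L \ge \rho > 0$, and set $\bar W = \sum_\al Z_\al \one_{\{\|Z_\al\| \le L\}}$. Then $\E\|W - \bar W\| \le \rho$ and
  $$
  \sigma(\bar W)^2 \le \max_{i=1,2} \E R_i(\bar W)^2 \le 2L^2.
  $$
\end{lemma}

\begin{proof}
Since $\max_\al \|Z_\al\| \le \min(R_1,R_2)$, this maximum has mean at most $\rho/2$. It is thus at most $L$ with probability at least $1/2$. The events $\{ \|Z_\al\| > L \ge \max_{\be \ne \al} \|Z_\be\| \}$ are disjoint, so by independence
$$
\frac12 \sum_\al \E\|Z_\al\| \one_{\{\|Z_\al\| > L\}} \le \E\max_\al \|Z_\al\| \le \frac\rho2.
$$
This proves the first claim.

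Let $\bar Z_\al$ be the truncated terms, let $R = R_1(\bar W)$, and let $R^{(\al)}$ be the same quantity with the term $\al$ omitted. Choose a unit vector $x$ with $R^2 = \sum_\al \|\bar Z_\al^* x\|_2^2$. If $R>0$, then $0 \le R - R^{(\al)} \le \|\bar Z_\al^* x\|_2^2/R$. Hence $\sum_\al (R - R^{(\al)})^2 \le L^2$, and the Efron--Stein inequality \cite[Theorem 3.1]{BLM} gives $\Var R \le L^2$. Therefore $\|\E \bar W \bar W^*\| \le \E R^2 \le \rho^2 + L^2$. The same argument applies to $R_2$.
\end{proof}

\subsection{The Hoeffding decomposition}

Let $f$ be a bounded matrix-valued function of $\xi = (\xi_\al)$, and write $\|f\|_{L_2}^2 = \E\|f\|_\HS^2$. Let $\E_\al$ denote integration in $\xi_\al$, and let $Q_\al = \mathrm{Id} - \E_\al$. Then
$$
f = \sum_{S \subseteq I} f_S, \qquad f_S = \prod_{\al \in S} Q_\al \prod_{\al \notin S} \E_\al\, f.
$$
Integrating in a variable from the symmetric difference of $S$ and $T$, we see that
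\begin{equation} \label{orthogonal}
  \E\ip{f_S}{\Psi g_T} = 0 \quad \text{if $S \ne T$ and $\Psi$ depends only on $(\xi_\al)_{\al \in S \cap T}$.}
\end{equation}
Let $f^\al$ be obtained from $f$ by replacing $\xi_\al$ with an independent copy. The \emph{energy} of $f$ is
$$
\En(f) = \sum_\al \|Q_\al f\|_{L_2}^2 = \sum_S |S|\, \|f_S\|_{L_2}^2 = \frac12 \sum_\al \E\|f - f^\al\|_\HS^2.
$$

\section{Reduction to short sums} \label{s: short}

In this section the matrices $M_\al$ may have any rank.

\begin{theorem} \label{localization}
  Let $W$ be a matrix series with finite variances. Let $s \ge \sigma$ be positive and let $k \ge \log(2 + h/s)$ be an integer. Then
  $$
  \E\|W\| \le C\big( s + v\sqrt k + \Lambda_k \big).
  $$
\end{theorem}

The proof rests on three lemmas.

\subsection{Test matrices of small energy}

The top singular vectors of $W$ may be sensitive to each variable, so we replace them by a smoothed version.

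\begin{lemma} \label{test}
  Assume that $\E\|W\| = 1$, and let $0 < \e \le 1/2$. There are matrix-valued functions $f,g$ of $\xi$ with $\|f\|_\HS, \|g\|_\HS \le 1$ everywhere, such that
  $$
  \E\ip{f}{Wg} \ge 1 - 2\e, \qquad \En(f) + \En(g) \le 8\e^{-2}\log(2h).
  $$
\end{lemma}

\begin{proof}
Since $h \ge 1$, the number $q = 4\e^{-1}\log(2h)$ exceeds $4$. Set
$$
X = \begin{pmatrix} 0 & W & 0 \\ W^* & 0 & 0 \\ 0 & 0 & \e \end{pmatrix}, \quad
\varphi = (\tr X_+^q)^{1/q}, \quad P = \frac{X_+^q}{\varphi^q}, \quad F = P^{1/2}.
$$
Here the last block is $1 \times 1$ and $X_+$ is the positive part of $X$. The positive eigenvalues of $X$ are $\e$ and the nonzero singular values of $W$. So $\varphi \ge \max(\e, \|W\|)$ and $\E\|X_+\|_\HS \le 2h$.

Let $f$ and $g$ be $\sqrt2$ times the first and the second block row of $F$. A pair $x,y$ of singular vectors of $W$ gives the eigenvector $(x,y,0)/\sqrt2$ of $X$. Since $\tr P = 1$, it follows that $\|f\|_\HS = \|g\|_\HS \le 1$. Moreover,
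$$
Y := \tr XP = \ip{F}{XF} \le \ip{f}{Wg} + \e.
$$

{\em Step 1: the value of the form.}
By H\"older's inequality,
$$
(\tr X_+^q)^{q-1} \le (\tr X_+^{q+1})^{q-2} \tr X_+^2,
$$
which means that $\varphi \le Y^{1-2/q}\|X_+\|_\HS^{2/q}$. As $(2h)^{2/q} = e^{\e/2}$, another application of H\"older's inequality gives
$$
1 \le \E\varphi \le e^{\e/2} (\E Y)^{1-2/q}.
$$
Thus $\E Y \ge e^{-\e} \ge 1-\e$, which proves the first claim. Since $Y \le \|W\| + \e$, we also get $\E\varphi \le \frac32 e^{1/4} < 2$.

{\em Step 2: the energy.}
Fix $\al$, and mark by a prime the result of resampling $\xi_\al$. Let $\theta = 1/q$. The weighted arithmetic-geometric mean inequality gives $a^\theta b^{1-\theta} \le 2\theta\sqrt{ab} + (1-2\theta)b$ for $a,b \ge 0$. Expanding $P'$ and $P$ in their eigenbases, we deduce that
$$
\tr\big( (P')^\theta P^{1-\theta} \big) \le 2\theta \ip{F'}{F} + 1 - 2\theta = 1 - \theta\|F - F'\|_\HS^2.
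$$
Now $\tr XP^{1-\theta} = \varphi$, while $X' \preceq X'_+ = \varphi'(P')^\theta$ and $\varphi' \ge \e$. Hence
$$
\tr\big( (X - X')P^{1-\theta} \big) \ge \varphi - \varphi' + \e\theta\, \|F - F'\|_\HS^2.
$$
Let $X_\al$ be the contribution of $Z_\al$ to $X$. Then $X - X' = X_\al - X_\al'$, and $X_\al'$ is centered and independent of $P$. Taking expectations, we obtain
$$
\e\theta\, \E\|F - F^\al\|_\HS^2 \le \E\tr X_\al P^{1-\theta}.
$$
We sum over $\al$ and use $\sum_\al X_\al \preceq X$ to get $2\e\theta\, \En(F) \le \E\varphi \le 2$. Therefore $\En(f) + \En(g) \le 2\En(F) \le 2q/\e$.
\end{proof}

\subsection{The terms that change the degree}

The next estimate is a product space analogue of the bounds for creation operators in \cite{BKNPW}.

\begin{lemma} \label{creation}
  For every bounded matrix-valued function $g$ of $\xi$,
  $$
  \Big\| \sum_\al Z_\al \E_\al g \Big\|_{L_2}^2 \le \sigma^2 \|g\|_{L_2}^2 + v^2\, \En(g).
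  $$
\end{lemma}

\begin{proof}
Both sides are sums over the columns of $g$, so we may assume that $g$ is a vector. Dropping zero terms and rescaling, we may also assume that $\E\xi_\al^2 = 1$. Expand the square. By Jensen's inequality, the diagonal terms contribute
$$
\sum_\al \E\|M_\al \E_\al g\|_2^2 \le \E\sum_\al \|M_\al g\|_2^2 \le \sigma^2\|g\|_{L_2}^2.
$$
Put $u_\al = \E_\al(\xi_\al g) = \E_\al(\xi_\al Q_\al g)$, so that $\sum_\al \|u_\al\|_{L_2}^2 \le \En(g)$. For $\al \ne \be$, integration in $\xi_\al$ and $\xi_\be$ shows that
$$
\E\ip{Z_\al \E_\al g}{Z_\be \E_\be g} = \E\ip{M_\al \E_\al u_\be}{M_\be \E_\be u_\al} = \E\ip{M_\al u_\be}{M_\be u_\al}.
$$
The last expression is non-negative for $\al = \be$, so it suffices to bound its sum over all pairs. With $t_{ijl} = \sum_\al (M_\al)_{ij}(u_\al)_l$, we have
$$
\sum_{\al,\be} \ip{M_\al u_\be}{M_\be u_\al} = \sum_{i,j,l} t_{ijl}\, t_{ilj} \le \sum_{i,j,l} t_{ijl}^2 = \sum_l \Big\| \sum_\al (u_\al)_l M_\al \Big\|_\HS^2.
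$$
The map $U \mapsto (\ip{M_\al}{U})_\al$ has norm $v$, and so does its adjoint. The right hand side is thus at most $v^2 \sum_\al \|u_\al\|_2^2$. Taking expectations finishes the proof.
\end{proof}

\subsection{The term that preserves the degree}

Here the pointwise bound on $f$ is essential. Step~2 below is a version, for general product measures, of C.~Li's solution \cite{Li} of the fractional form of M.~Talagrand's discrete convexity problem; see also \cite{FW}. We include the short argument.

\begin{lemma} \label{spread}
  If $\|f\|_\HS \le 1$ everywhere, then for every integer $\ell \ge 1$,
  $$
  \sum_{|S| \le \ell} \E\, \|W_S\|^2 \|f_S\|_\HS^2 \le 128\, \Lambda_\ell^2.
  $$
\end{lemma}

\begin{proof}
Let $\mu = \bigotimes_\al \mu_\al$ be the law of $\xi$. For $S \subseteq I$ and $z \in \R^I$ put
$$
\Phi(S,z) = \max_{U \subseteq S,\ |U| \le \ell} \Big\| \sum_{\al \in U} z_\al M_\al \Big\|.
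$$
This function is increasing and subadditive in $S$, and depends only on the coordinates of $z$ in $S$.

{\em Step 1: a spread measure.}
Give the pairs $(S,z)$ the measure $\|f_S(z)\|_\HS^2\, d\mu(z)$, whose total mass is at most $1$. Color the elements of $S$ independently and uniformly with four colors. Let $T$ be the first color class, and let $\nu$ be the resulting measure on the pairs $(T,z)$. By subadditivity and the Cauchy--Schwarz inequality,
\begin{equation} \label{thinning}
  \sum_S \E\, \Phi(S,\xi)^2 \|f_S\|_\HS^2 \le 16 \int \Phi^2\, d\nu.
\end{equation}
Let $U \subseteq I$, and let $\psi \ge 0$ be a bounded function of the coordinates in $U$. The function $\sum_{S \supseteq U} f_S = \prod_{\al \in U} Q_\al f$ has norm at most $2^{|U|}$ at every point. Hence, by \eqref{orthogonal},
\begin{equation} \label{is spread}
  \int \one_{\{U \subseteq T\}}\, \psi(z)\, d\nu
  = 4^{-|U|}\, \E\, \psi \Big\| \sum_{S \supseteq U} f_S \Big\|_\HS^2 \le \E\psi.
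\end{equation}

{\em Step 2: comparison with $\mu$.}
Fix $t>0$. Let $\chi$ be the indicator of the set $\{x : \Phi(I,x) \le t\}$, and let $a = \E\chi$. Given $(T,z)$, define a signed measure $\pi = \bigotimes_\al \pi_\al$ on the pairs $(x,y) \in \R^I \times \R^I$ as follows. For $\al \notin T$ let $\pi_\al = \mu_\al \otimes \mu_\al$. For $\al \in T$ let
\begin{align*}
\pi_\al &= \mu_\al \otimes \mu_\al - (\delta_{z_\al} - \mu_\al) \otimes (\delta_{z_\al} - \mu_\al) \\
 &= \delta_{z_\al} \otimes \mu_\al + \mu_\al \otimes \delta_{z_\al} - \delta_{z_\al} \otimes \delta_{z_\al}.
\end{align*}
The first formula shows that, in terms of the Hoeffding components of $\chi$,
$$
\int \chi(x)\chi(y)\, d\pi = \sum_{U \subseteq T} (-1)^{|U|} \chi_U(z)^2.
$$
The second shows that $\pi$ is concentrated on the pairs for which $z_\al \in \{x_\al, y_\al\}$ for all $\al \in T$. Such pairs satisfy $\Phi(T,z) \le \Phi(I,x) + \Phi(I,y)$. So if $\Phi(T,z) > 2t$, the integral vanishes, and
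$$
a^2 = \chi_\emptyset^2 \le \sum_{\emptyset \ne U \subseteq T} \chi_U(z)^2.
$$
Integrating in $\nu$ and using \eqref{is spread}, we get
$$
a^2\, \nu(\Phi > 2t) \le \sum_{U \ne \emptyset} \E\chi_U^2 = a(1-a).
$$
It follows that $\nu(\Phi > 2t) \le 2(1-a)$ if $a \ge 1/2$, and this is trivial if $a < 1/2$. Since $1-a = \P(\Phi(I,\xi) > t)$, integration in $t$ gives $\int \Phi^2 d\nu \le 8\Lambda_\ell^2$. Now use \eqref{thinning}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{localization}]
By homogeneity we may assume that $\E\|W\| = 1$. We may also assume that $s \le 1$, and then $\log(2h) \le 2k$. Take $f,g$ from Lemma~\ref{test}, where $\e$ is a small absolute constant chosen below. Their energies are at most $16k/\e^2$.

Let $\ell = \lceil \e^{-4} \rceil k$ and $\tilde g = \sum_{|S| \le \ell} g_S$. Then $\|g - \tilde g\|_{L_2}^2 \le \En(g)/\ell \le 16\e^2$. By \eqref{HJ} and the pointwise bound on $f$,
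$$
\E\ip{f}{W(g - \tilde g)} \le 4\e C_0 (1 + \Lambda_1).
$$
Since $Z_\al$ is centered, multiplication by $Z_\al$ satisfies the operator identity
$$
Z_\al = Z_\al \E_\al + \E_\al Z_\al + Q_\al Z_\al Q_\al.
$$
We sum over $\al$ and apply \eqref{orthogonal} to the last term. This yields
\begin{align*}
\E\ip{f}{W\tilde g} = \E\Big\langle f, \sum_\al Z_\al \E_\al \tilde g \Big\rangle
 &+ \E\Big\langle \sum_\al Z_\al^* \E_\al f, \tilde g \Big\rangle \\
 &+ \sum_{|S| \le \ell} \E\ip{f_S}{W_S\, g_S}.
\end{align*}
By Lemma~\ref{creation}, applied to $W$ and to $W^*$, each of the first two terms is at most $\sigma + 4v\sqrt k/\e$. By the Cauchy--Schwarz inequality and Lemma~\ref{spread}, the third is at most $12\Lambda_\ell$. Altogether,
$$
1 - 2\e \le 4\e C_0(1 + \Lambda_k) + 2\sigma + 8v\sqrt k/\e + 12\lceil \e^{-4} \rceil \Lambda_k.
$$
It remains to choose $\e$ so that $(2 + 4C_0)\e = 1/2$.
\end{proof}

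\section{Series with terms of rank one} \label{s: rank one}

We now assume that all $M_\al$ have rank one. After rescaling the $\xi_\al$, we can write $M_\al = x_\al y_\al^*$ with unit vectors $x_\al, y_\al$.

\begin{theorem} \label{rank one}
  Every matrix series with terms of rank one and finite variances satisfies
  $$
  c\rho \le \E\|W\| \le C\big( \rho + \sqrt{vh} \big).
  $$
\end{theorem}

\subsection{Control of short sums}

\begin{lemma} \label{coloring}
  There is an absolute constant $H_0 \ge 4$ such that the following holds for $H \ge H_0$ and $k = \lceil \log H \rceil$. If $|\xi_\al| \le 1$ for all $\al$, and $\sigma^2 \le 2$, $h \le H$, $v \le 1/H$, then with probability at least $1 - k^{-6}$,
  $$
  \max_{|S| \le k} \|W_S\| \le 1 + 5\sqrt2\, \max(R_1,R_2).
  $$
\end{lemma}

\begin{proof}
Call an index $\al$ \emph{large} if $|\xi_\al| \ge 1/k$. This event has probability $p_\al \le k^2\, \E\xi_\al^2$. The other indices contribute at most $1$ to $\|W_S\|$, so it suffices to consider sets $S$ of large indices.

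Call two distinct indices \emph{left neighbors}, $\al \sim_1 \be$, if $|\ip{x_\al}{x_\be}| \ge 1/k$, and \emph{right neighbors}, $\al \sim_2 \be$, if $|\ip{y_\al}{y_\be}| \ge 1/k$. These relations are not random. For all $\be,\be'$ and $i=1,2$,
\begin{equation} \label{counts}
  \sum_\al p_\al \le k^2H^2, \qquad
  \sum_{\al \sim_i \be} p_\al \le 2k^4, \qquad
  \sum_{\al \sim_1 \be,\ \al \sim_2 \be'} p_\al \le \frac{k^6}{H^2}.
\end{equation}
Indeed, these sums are bounded by $k^2h^2$, by $k^4\, \E\|W^*x_\be\|_2^2$ or $k^4\, \E\|Wy_\be\|_2^2$, and by $k^6\, \E\ip{W}{x_\be y_{\be'}^*}^2$, respectively.

{\em Step 1: counting chains.}
A \emph{chain} is a sequence of $r \le k$ distinct indices in which every term but the first has a neighbor among its predecessors. A term is \emph{closing} if it has both a left and a right neighbor among its predecessors; these two may coincide. Let $b$ denote the number of closing terms of a chain.

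Fix a chain and consider the indices that can be appended to it. By \eqref{counts}, their $p_\al$ sum to at most $4k^5$. The sum over those that would be closing is at most $k^8H^{-2}$. By induction on $r$,
$$
\sum_{\text{chains } (\al_1,\ldots,\al_r)} H^{2b}\, p_{\al_1} \cdots p_{\al_r}
\le k^2H^2(4k^5 + k^8)^{r-1} \le H^2k^{9r-7}.
$$
By independence and the union bound, with probability at least $1 - k^{-6}$ every chain of large indices satisfies $H^{2b} \le H^2k^{9r}$. For large $H_0$ this implies
\begin{equation} \label{few closing}
  b \le 1 + \frac{5r\log k}{k}.
\end{equation}
We work on this event from now on.

{\em Step 2: splitting into five classes.}
Call a set \emph{free} if it contains no pair of left neighbors, or if it contains no pair of right neighbors. Let $S$ consist of at most $k$ large indices. Consider the graph on $S$ that joins neighbors of either kind, and order each connected component as a chain. The indices with no left neighbor among their predecessors form a free set. So do the other non-closing indices, because they have no right neighbor among their predecessors.

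Removing these two sets leaves the set $S'$ of closing indices. Each component of $S'$ lies in a component of $S$, so by \eqref{few closing} it has at most $1 + 5\log k$ elements. Repeat the procedure for $S'$. For large $H_0$, inequality \eqref{few closing} now gives $b < 2$. After two more free sets are removed, at most one index remains in each component of $S'$, and these indices form a free set. Thus $S$ is a disjoint union of five free sets.

{\em Step 3: the sum over a free set.}
Suppose that $J \subseteq S$ has no pair of left neighbors. The Gram matrix of $(x_\al)_{\al \in J}$ has norm at most $1 + |J|/k \le 2$. The sum $W_J$ is the product of the matrix with columns $x_\al$ and the matrix with rows $\xi_\al y_\al^*$. The first factor has norm at most $\sqrt2$, and the second at most $R_2$. In the same way, $\|W_J\| \le \sqrt2 R_1$ if $J$ has no pair of right neighbors.
\end{proof}

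\begin{proof}[Proof of Theorem~\ref{rank one}]
The lower bound is \eqref{lower}. For the upper bound we may assume that the $\xi_\al$ are symmetric and that $\rho + \sqrt{vh} = 1$. Put $H = h$. If $H \le H_0$, then $\E\|W\| \le H_0$ and we are done.

Otherwise, apply Lemma~\ref{truncation} with $L=1$. Truncation does not increase $v$ or $h$, so $\bar W$ satisfies the hypotheses of Lemma~\ref{coloring}. On the exceptional event we use the trivial bound $\|\bar W_S\| \le k$. Since $\E R_i(\bar W)^2 \le 2$, we obtain $\Lambda_k(\bar W) \le C$. Theorem~\ref{localization} with $s=2$ now gives $\E\|\bar W\| \le C(1 + \sqrt k/H) \le C'$. Finally, $\E\|W - \bar W\| \le 1$.
\end{proof}

\subsection{Control of the square functions}

\begin{proposition} \label{square}
  Let $2 \le p \le 4$, and suppose that $\sum_\al \P(\|Z_\al\| > t) \le (\tau/t)^p$ for all $t>0$. Then $\rho \le C(\sigma + \tau)$.
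\end{proposition}

\begin{proof}
It suffices to consider $R_1$, which is a seminorm of $\xi$. The terms with $|\xi_\al| > \tau$ contribute to $\E R_1$ at most
$$
\sum_\al \E|\xi_\al| \one_{\{|\xi_\al| > \tau\}} \le \tau + \int_\tau^\infty (\tau/t)^p\, dt \le 2\tau.
$$
Let $\eta_\al = \xi_\al^2 \one_{\{|\xi_\al| \le \tau\}}$. Integration of the tails gives $\sum_\al \E\eta_\al^r \le 3\tau^{2r}$ for $r = 3,4$. Consider $V = \sum_\al (\eta_\al - \E\eta_\al)\, x_\al x_\al^*$. Expanding the fourth power and using $2\eta_\al^2\eta_\be^2 \le \eta_\al^3\eta_\be + \eta_\al\eta_\be^3$, we find that
\begin{align*}
\E\tr V^4 &\le 16\sum_\al \E\eta_\al^4 + 3\sum_{\al \ne \be} \E(\eta_\al^2\eta_\be^2)\, \ip{x_\al}{x_\be}^2 \\
 &\le 48\tau^8 + 3\sum_\al \E\eta_\al^3 \sum_\be \E\eta_\be\, \ip{x_\al}{x_\be}^2
 \le 48\tau^8 + 9\tau^6\sigma^2.
\end{align*}
Hence $\E\|\sum_\al \eta_\al x_\al x_\al^*\| \le \sigma^2 + \E\|V\| \le C(\sigma + \tau)^2$, as required.
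\end{proof}

\section{Completion of the proofs} \label{s: completion}

Let $B_i$ denote the columns of $B$ and $D_j^*$ the rows of $D$. Then $BAD = \sum_{i,j} a_{ij} B_i D_j^*$ is a series with terms of rank one; we discard zero columns of $B$ and zero rows of $D$. If $\E a_{ij}^2 \le 1$ for all $i,j$, then
\begin{equation} \label{parameters}
  \sigma \le \gamma(B,D), \qquad v \le \|B\|\,\|D\|, \qquad h \le \|B\|_\HS\|D\|_\HS.
\end{equation}
The bound on $v$ follows from $\sum_{i,j} \ip{B_iD_j^*}{U}^2 = \|B^*UD^*\|_\HS^2$, and the other two are immediate. In particular, $\sqrt{vh} \le \gamma(B,D)/2$.

\subsection{Proof of Theorem~\ref{main}}

For $W = BA$ we have
$$
R_1 = \|B\Delta\|, \qquad R_2 = \max_j \Big( \sum_i a_{ij}^2 \|B_i\|_2^2 \Big)^{1/2}.
$$
The second inequality of the theorem follows from \eqref{lower} and $\|X_j\|_2 \le \|W\|$. Symmetrization for the norm $\max_j \|X_j\|_2$, together with \eqref{khintchine}, gives $\E R_2 \le C\, \E\max_j \|X_j\|_2$. So it remains to show that $\E\|W\| \le C\rho$. We may assume that the entries are symmetric and that $\rho>0$.

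Apply Lemma~\ref{truncation} with $L = \rho$. The truncated entry $a_{ij}\one_{\{|a_{ij}|\, \|B_i\|_2 \le \rho\}}$ has a finite variance $s_i^2$, which does not depend on $j$. Put $\Sigma = \sum_i s_i^2 B_iB_i^*$. Then
$$
\|\E\bar W\bar W^*\| = n\|\Sigma\|, \qquad \|\E\bar W^*\bar W\| = \tr\Sigma,
$$
while $v(\bar W)^2 = \|\Sigma\|$ and $h(\bar W)^2 = n\tr\Sigma$. Therefore $v(\bar W)h(\bar W) \le \sigma(\bar W)^2 \le 2\rho^2$. Since $\rho(\bar W) \le \rho$, Theorem~\ref{rank one} gives $\E\|\bar W\| \le C\rho$. Together with $\E\|W - \bar W\| \le \rho$, this proves the theorem. \qed

\subsection{Proof of Theorem~\ref{weak}}

We may assume that $K=1$, and then $\E a_{ij}^2 \le 2$. Proposition~\ref{square} applies with $p=4$ and
$$
\tau^4 = \sum_{i,j} \|B_i\|_2^4 \|D_j\|_2^4 \le \big( \|B\|\,\|B\|_\HS\|D\|\,\|D\|_\HS \big)^2 \le \gamma(B,D)^4.
$$
The result follows from Theorem~\ref{rank one} and \eqref{parameters}. For \eqref{low moments}, take instead $\tau^p = n\sum_i \|B_i\|_2^p \le mn$. \qed

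\subsection{Proof of Theorem~\ref{sharp}}

We use the following consequence of \cite[Corollary 2.7 and Remark 2.1]{BvH}. Let $W$ be a $d \times d$ matrix series with $\|Z_\al\| \le R$ for all $\al$. Let $W_G$ be obtained from it by replacing the $\xi_\al$ with independent centered normal variables of the same variances. Then
\begin{equation} \label{universality}
  \big| \E\|W\| - \E\|W_G\| \big| \le C\big( v + R + R^{1/3}\sigma^{2/3} \big) \log(2d).
\end{equation}
Normalize so that $\|B\| = \|D\| = 1$, and write $\gamma = \gamma(B,D) \ge 2$.

{\em Step 1: removing the tails.}
Put $L = \sqrt\gamma$ and $\eta = \sup_{t \ge L} \omega(t)^{1/4}$. The variables $b_{ij} = a_{ij}\one_{\{|a_{ij}| > L\}}$ satisfy $\P(|b_{ij}| > t) \le (\eta/t)^4$ for all $t>0$. Hence $\E b_{ij}^2 \le 2\eta^2$ and $\P(|b_{ij} - \E b_{ij}| > t) \le (4\eta/t)^4$.

Let $A'$ have the entries $a_{ij} - b_{ij} + \E b_{ij}$. They are centered and bounded by $2L$, and their standard deviations satisfy $1 - 2\eta \le s_{ij} \le 1$. Let $G' = (s_{ij}g_{ij})$, where $G = (g_{ij})$. By Theorem~\ref{weak},
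$$
\E\|B(A - A')D\| + \E\|B(G - G')D\| \le C\eta\gamma.
$$

{\em Step 2: reducing the dimension.}
Let $d = \lceil \gamma^8 \rceil$, and let $\Gamma_1,\Gamma_2$ be matrices with $d$ rows and i.i.d. $N(0,1/d)$ entries, independent of each other and of $A, G$. For a fixed matrix $V$, a direct computation gives
$$
\E\|V^*\Gamma_1^*\Gamma_1V - V^*V\|_\HS^2 = \frac{\|V\|_\HS^4 + \|V^*V\|_\HS^2}{d}.
$$
Since $|a-b|^2 \le |a^2 - b^2|$ for $a,b \ge 0$, it follows that
$$
\E\big|\, \|\Gamma_1V\| - \|V\|\, \big| \le 2\gamma^{-2}\|V\|_\HS.
$$
Also $\E\|\Gamma_1V\|_\HS \le \|V\|_\HS$, and the same bounds hold for $\Gamma_2$.

Put $\tilde B = \Gamma_1B$ and $\tilde D = D\Gamma_2^*$. The matrices $BA'D$ and $BG'D$ have expected Hilbert--Schmidt norms at most $\gamma^2$. So replacing $B,D$ by $\tilde B,\tilde D$ changes their expected spectral norms by at most $4$. Moreover, $\E\|\tilde B\|\,\|\tilde D\| \le C$ and $\E\gamma(\tilde B,\tilde D) \le C\gamma$.

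{\em Step 3: comparison.}
Condition on $\Gamma_1,\Gamma_2$ and apply \eqref{universality} to $\tilde BA'\tilde D$, using \eqref{parameters} and $R = 2L\|\tilde B\|\,\|\tilde D\|$. By H\"older's inequality, the mean of the right hand side is at most $C\gamma^{5/6}\log\gamma$. Combining the three steps, we get
$$
\big| \E\|BAD\| - \E\|BGD\| \big| \le C\big( \eta + \gamma^{-1/6}\log\gamma \big)\gamma.
$$
The factor in parentheses tends to zero as $\gamma \to \infty$, at a rate that depends only on $\omega$. \qed

\subsection{Proof of Corollary~\ref{covariance}}

Assume that $\|B\| = 1$, so that $\|B\|_\HS^2 = r$. Denoting the rows of $A$ by $A_i$, we have
$$
WW^* - n\Sigma = \sum_i (\|A_i\|_2^2 - n)\, B_iB_i^* + \sum_{i \ne l} \ip{A_i}{A_l}\, B_iB_l^*.
$$
The terms of the first sum are independent and centered. Its expected squared Hilbert--Schmidt norm is therefore at most $nK^4\sum_i \|B_i\|_2^4 \le nK^4r$.

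The second sum is four times the average of $B_JA_J(B_{J^c}A_{J^c})^*$ over all $J \subseteq \{1,\ldots,N\}$. Here the subscripts select columns of $B$ and rows of $A$. The matrix $D = (B_{J^c}A_{J^c})^*$ is independent of $A_J$. Applying Theorem~\ref{weak} conditionally on $D$, and then to $D$ itself, we obtain
$$
\E\|B_JA_JD\| \le CK\big( \E\|D\|_\HS + \sqrt r\, \E\|D\| \big) \le C'K^2(\sqrt{nr} + r).
$$
Dividing by $n$ proves the corollary. \qed

\subsection{Sharpness of the hypotheses} \label{s: sharpness}

{\em The tail conditions.}
Let $A$ be $n \times n$, with entries that are independent copies of a fixed centered variable $a$. Suppose that $\E\|A\| \le K\sqrt n$ for all $n$. Since $\|A\| \ge \max|a_{ij}|$, Markov's inequality gives $n^2\, \P(|a| > 2K\sqrt n) \le \log 2$. Hence $\P(|a| > t) \le (CK/t)^4$ for all $t$, which is the hypothesis of Theorem~\ref{weak}.

Now let $\E a^2 = 1$ and $\limsup_{t \to \infty} t^4\, \P(|a| > t) > 0$. Along a subsequence, $\max|a_{ij}| > 3\sqrt n$ with probability bounded away from zero. By the Marchenko--Pastur law, $\|A\| \ge (2 - o(1))\sqrt n$ with probability tending to one. So $\limsup \E\|A\|/\sqrt n > 2$, and the conclusion of Theorem~\ref{sharp} fails.

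{\em Identical distributions.}
The following example is from \cite{Se}. Let $B$ be the identity, and let $A$ be block diagonal with $b \times b$ blocks of random signs. All rows and columns have norm $\sqrt b$. If there are enough blocks, then with high probability one of them consists of ones, and $\|A\| = b$.

{\em Two deterministic factors.}
Theorem~\ref{main} says that $\E\|BA\|$ is comparable to $\rho$. For $W = BAD$ with i.i.d. entries of variance one, Jensen's inequality gives $\rho \ge \gamma(B,D)\, \E|a_{11}|$. Theorem~\ref{rank one} and \eqref{parameters} then yield
$$
c\rho \le \E\|BAD\| \le C\rho/\E|a_{11}|.
$$
The dependence on the distribution cannot be removed. Fix a large $d$, let $\Theta$ be a large integer, and put $N_k = \Theta^{2^k}$ for $k = 1,\ldots,d$. Let $B = D^*$ have, for each $k$, exactly $N_k$ columns equal to $N_k^{-3/4}e_k \in \R^d$. Let $A = \sum_{r=1}^d N_r^{3/2}A^{(r)}$, where the $A^{(r)}$ are independent and have i.i.d. symmetric entries in $\{-1,0,1\}$ that are nonzero with probability $N_r^{-2}$. Then $A$ has i.i.d. entries.

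Put $\theta = N_kN_l/N_r^2$. The block $(k,l)$ of $A^{(r)}$ adds to the entry $(k,l)$ of $W$ a sum of $\nu$ random signs multiplied by $\theta^{-3/4}$, where $\nu$ is binomial with mean $\theta$. Its contribution to each of $\E\|W\|$, $\E R_1$, $\E R_2$ is at most
$$
\theta^{-3/4}\, \E\sqrt\nu \le \min(\theta^{1/4}, \theta^{-1/4}).
$$
As $\Theta \to \infty$, this tends to zero unless $k=l=r$. Therefore
$$
\E\|W\| \to \E\max_{r \le d} \Big| \sum_{i \le \nu_r} \e_{ri} \Big|, \qquad
\rho \to 2\, \E\max_{r \le d} \sqrt{\nu_r},
$$
where the $\nu_r$ are independent Poisson variables with mean one and the $\e_{ri}$ are independent signs. The first limit is of order $\log d/\log\log d$, and the second is of the order of its square root.

\end{document}
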